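# THE PULSE COST OF UNIVERSAL DECOHERENCE CONTROL: NEARLY TIGHT BOUNDS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how rapidly bang-bang control can decouple a qubit from an arbitrary bounded environment, allowing pulses of any axis and angle. Cancelling all errors through order $N$ requires $N^2$ pulses, up to factors polylogarithmic in the timing resolution. If pulse separations and angles are at least an inverse power of the pulse number $M$, the best worst-case infidelity is $\exp(-M^{1/2+o(1)})$, even for randomized protocols. Quadratic dynamical decoupling attains both exponents. With no restriction on timing or angles, we show that universal sequences of length linear in $N$ do not exist.

## I. INTRODUCTION

Open-loop control can protect a qubit without encoding or measurement. Viola and Lloyd showed that rapid spin flips remove dephasing in the limit of infinitely many pulses, and argued that any qubit-environment coupling can be averaged out in a similar way [1,2]. Their result raises a quantitative question: how fast can this limit be approached?

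One line of work has produced better sequences. Concatenation cancels general errors through order $N$ at a cost exponential in $N$ [3]. Uhrig's sequence needs only $N$ pulses, but treats pure dephasing [4]. Quadratic dynamical decoupling (QDD), due to West, Fong and Lidar [5], treats general errors with $(N+1)^2$ intervals [6]. On the basis of a numerical search for $N\le4$, its authors suggested that QDD is very nearly optimal. Kim and Marvian recently obtained linear length by cancelling only the terms of first order in the coupling [7]. Randomization gives further gains [8].

A second line of work concerns limitations. To our knowledge, the best published lower bound on the length of a universal sequence of order $N$ is linear, and comes from counting sign changes [7]. Khodjasteh, Erdélyi and Viola bounded the dephasing error from below in terms of the bath cutoff $\omega_c$ and the shortest interval $\tau_{\min}$ [9]. Their bound has the form $e^{-a/(\omega_c\tau_{\min})}$, which permits errors exponentially small in the number of pulses.

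Here we nearly close the gap between the linear and quadratic costs. We prove that any universal sequence of order $N$, with duration $T$ and $M$ intervals separated by arbitrary pulses, obeys

$$N\le C\sqrt M\,\ln M\,\ln(T/\tau_{\min}),\tag{1}$$

where $C$ is an absolute constant. Thus $M\ge N^{2-o(1)}$ whenever $\ln(T/\tau_{\min})=N^{o(1)}$. However small $\tau_{\min}$ may be, we also have

$$N\le C M^{3/4}(\ln M)^{3/2}.\tag{2}$$

We then drop the requirement of exact cancellation. Among deterministic or random protocols whose intervals and angles are at least inverse polynomial in $M$, the least worst-case infidelity satisfies

$$c\sqrt M\,\ln M\le\ln(1/\varepsilon_{\rm opt})\le C'\sqrt M\,(\ln M)^3.\tag{3}$$

The left inequality is the known performance of QDD. The right one is new.

The proof compares two evaluations of a Bargmann invariant [10]. It borrows the idea of displacement rank [11] and the use of rational functions to estimate matrices with low-rank commutators [12].

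## II. BANG-BANG DECOUPLING TO HIGH ORDER

We first treat exact cancellation, where the mechanism is easiest to see. Set $\hbar=T=1$. The letters $C,c$ denote positive absolute constants that may change between formulas. The operator, trace and Hilbert-Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$.

A sequence consists of times $0=t_0<\dots<t_M=1$ and a control propagator $U(t)=U_k\in U(2)$ on each interval $I_k=(t_{k-1},t_k)$. Write

$$\tau_k=t_k-t_{k-1},\qquad \tau=\min_k\tau_k,\qquad \Lambda=\ln(1/\tau).$$

The interior pulses are $R_k=U_{k+1}U_k^\dagger$. We assume that none is a scalar, since otherwise two intervals can be merged. Pulses at $t=0,1$ close the cycle. For a time-independent qubit-bath Hamiltonian $H$, the total evolution is

$$\mathcal U(H)=e^{-i\tau_MU_M^\dagger HU_M}\cdots e^{-i\tau_1U_1^\dagger HU_1}.\tag{4}$$

Let $Z^\circ=Z-\frac12\mathbb 1\otimes{\rm Tr}_SZ$ be the part of an operator that acts nontrivially on the qubit. The sequence is *universal of order $N\ge1$* if $\mathcal U(\lambda H)^\circ=O(\lambda^{N+1})$ for every $H$ with a finite-dimensional bath.

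*Order conditions.* For $2\times2$ matrices $O_i$, put $\tilde O_i(s)=U^\dagger(s)O_iU(s)$ and

$$\Phi(O_n,\dots,O_1)=\int_{0<s_1<\dots<s_n<1}\tilde O_n(s_n)\cdots\tilde O_1(s_1)\,d^ns.\tag{5}$$

Given $\alpha\in\{0,x,y,z\}^n$, with $\sigma_0=\mathbb 1$, consider an $(n+1)$-level bath with

$$H_\alpha=\frac12\sum_{l=1}^n\sigma_{\alpha_l}\otimes\big(|l\rangle\langle l-1|+|l-1\rangle\langle l|\big),\qquad\|H_\alpha\|\le1.\tag{6}$$

Only one path of length $n$ joins the two ends of this ladder. The corresponding bath matrix element is therefore

$$\langle n|\mathcal U(\lambda H_\alpha)|0\rangle=(-i\lambda/2)^n\,\Phi(\sigma_{\alpha_n},\dots,\sigma_{\alpha_1})+O(\lambda^{n+1}).\tag{7}$$

By multilinearity, order $N$ forces (5) to be a scalar for all $n\le N$. In particular $M\ge3$. Indeed, with at most one interior pulse, some unit spin component $O$ commutes with it, and then $\|\Phi(O)^\circ\|=1$.

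On $L^2[0,1]\otimes\mathbb C^2$, let $t$ denote multiplication by time. Define an isometry $E$ from $\mathbb C^2$ and a contraction $J$ by

$$(E\xi)(t)=U(t)\xi,\qquad(Jf)(t)=U(t)\int_0^tU^\dagger(s)f(s)\,ds.\tag{8}$$

Then $\Phi(O_n,\dots,O_1)=E^\dagger O_nJ\cdots JO_1E$, and direct integration gives

$$J^\dagger=EE^\dagger-J,\qquad tJ=Jt+J^2,\qquad tE=JE.\tag{9}$$

A *monomial of degree $n$* is a product $Z$ of $n$ factors from $\{t,J,J^\dagger\}$, interleaved with constant $2\times2$ matrices. The first identity in (9) removes every $J^\dagger$ and splits $E^\dagger ZE$ into a sum of products of similar expressions. The other two remove every $t$, starting from the right. They turn an expression of degree $n$ in $t,J$ into at most $n!$ expressions of degree $n$ in $J$ alone. Hence

$$E^\dagger ZE\ \text{ is a scalar for every monomial of degree at most }N-1.\tag{10}$$

*Reduction to $M$ dimensions.* Let $\Pi$ project onto functions that are constant on each $I_k$. We identify scalar step functions with $\mathbb C^M$, using the normalized indicators $e_k$ as a basis. Put $D={\rm diag}(\tau_k)$, and let $X=\Pi t\Pi$ be the diagonal matrix of interval midpoints. The compression $A=\Pi J\Pi$ has blocks $\sqrt{\tau_k\tau_l}\,U_kU_l^\dagger$ for $k>l$ and $\tau_k/2$ on the diagonal. Equivalently,

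$$A=D^{1/2}\Omega D^{1/2},\qquad\Omega=(1-S)^{-1}-\tfrac12,\qquad S=\sum_{k<M}e_{k+1}e_k^\dagger\otimes R_k.\tag{11}$$

By (9), $A+A^\dagger$ has rank two.

The operator $K=t-J$ maps step functions to step functions, because the terms linear in $t$ cancel within each interval. On that space $K=X-A$. Write $K_{ab}=\langle a|K|b\rangle$ for its four qubit components, and set $Y=K_{01}=-J_{01}$.

Induction using (9) gives $q(K)=q(t)-Jq'(t)$ for every polynomial $q$. The kernel of $J_{01}$ vanishes when both times lie in the same interval, so $J_{01}=J_{01}\Pi$. On step functions we obtain

$$q(K)_{01}=Y\,\Pi\,q'(t).\tag{12}$$

Choose the quantization axis so that it is parallel to no pulse axis. Then $Y$ is strictly lower triangular, with nonzero subdiagonal entries $-\sqrt{\tau_k\tau_{k+1}}\langle0|R_k|1\rangle$. Its kernel is spanned by $e_M$, and $\hat Y=Y+e_1e_M^\dagger$ is invertible. Taking $q=t^2$ and $q=t^3$ in (12) yields

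$$X=\tfrac12\hat Y^{-1}(K^2)_{01}+\text{rank one},\qquad X^2+\tfrac1{12}D^2=\tfrac13\hat Y^{-1}(K^3)_{01}+\text{rank one}.\tag{13}$$

*Subspaces generated by a qubit state.* For a unit vector $\xi$ and $a=0,1$, put $f_a(\xi)=\langle a|E\xi\in\mathbb C^M$. Let $V_j(\xi)$ be spanned by the vectors $wf_a(\xi)$, where $w$ is a product of at most $j$ components of $K$. Arrange these vectors as the columns of a matrix $F_\xi$.

For $j\le j_*=\lfloor(N-1)/2\rfloor$, Eq. (10) gives

$$F_\zeta^\dagger F_\xi=\langle\zeta|\xi\rangle\,\Gamma,\tag{14}$$

with $\Gamma$ independent of $\xi$ and $\zeta$. All the spaces $V_j(\xi)$ thus have the same dimension $m_j={\rm rank}\,\Gamma$. On the range of $\Gamma$, the maps $\Psi_\xi=F_\xi\Gamma^{-1/2}$ are isometries with $\Psi_\zeta^\dagger\Psi_\xi=\langle\zeta|\xi\rangle$.

Let $P_1,P_2,P_3$ project onto $V_j(\xi)$ for the three states $|0\rangle$, $(|0\rangle+|1\rangle)/\sqrt2$ and $(|0\rangle+i|1\rangle)/\sqrt2$. Multiplying their overlaps gives

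$$P_1P_2P_3P_1=\frac{1+i}4P_1,\qquad{\rm Im\,Tr}(P_1P_2P_3)=\frac{m_j}4.\tag{15}$$

We also need a crude estimate of $m_j$. Put $n=\min(j,M-1)$. For $1\le k\le n$, let $q_k$ be the polynomial of degree at most $n$ with $q_k(t_l)=0$ for $0\le l<k$ and $q_k(t_l)=1$ for $k\le l\le n$. Choose $a_k$ with $|\langle a_k|U_k|\xi\rangle|\ge1/\sqrt2$. Among the first $n$ coordinates of $\Pi q_k'f_{a_k}$, only the $k$th is nonzero, and its modulus is at least $1/\sqrt2$. By (12), the vectors

$$y_k=q_k(K)_{01}f_{a_k}=Y\Pi q_k'f_{a_k}\in V_j(\xi)\tag{16}$$

are independent, so $m_j\ge n$. Orthogonal states give orthogonal subspaces, so $m_j\le M/2<M-1$. Therefore

$$j\le m_j\le M/2\qquad(0\le j\le j_*).\tag{17}$$

Now fix $j<j_*$, put $\rho=m_{j+1}-m_j+1$, and let $P$ be any of the three projections, with range $V$. Define

$${\rm def}(Z)={\rm rank}\,(1-P)ZP.$$

This quantity is subadditive under both sums and products. For invertible $Z$ it equals $\dim V-\dim(V\cap Z^{-1}V)$, so it is unchanged by inversion.

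Since $K_{ab}V_j\subset V_{j+1}$, we have ${\rm def}(K_{ab})<\rho$. Equation (13) and $A=X-K$ then bound the defects of $X$, $D^2$ and $A_{ab}$ by $C\rho$. The matrices $X$ and $D^2$ are Hermitian, and $A$ is anti-Hermitian up to rank two. Writing $P$ also for $P\otimes\mathbb 1$, we conclude that

$$[P,X],\quad[P,D^2],\quad[P,A]\qquad\text{have rank at most }C\rho.\tag{18}$$

*The main estimate.* Commutators of low rank force the triple trace to be nearly real. We state this with enough tolerance for the later applications.

Let $0<\tau\le1/3$ and $\Lambda=\ln(1/\tau)$. Let $D={\rm diag}(\tau_k)$, with $\tau_k\ge\tau$ and $\sum_k\tau_k\le1$. Let $X$ be diagonal, with entries in $[0,1]$ that increase in steps of at least $\tau$. Let $A$ be given by (11) with any unitaries $R_k$. Suppose that $P_1,P_2,P_3$ are Hermitian contractions on $\mathbb C^M$. Suppose also that each of their commutators with $X,D^2,A$ is a matrix of rank at most $\rho$, where $\rho\ge1$, plus a remainder of norm at most $\tau^{10}$. We claim that

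$$|{\rm Im\,Tr}(P_1P_2P_3)|\le C\rho\sqrt M\,\Lambda.\tag{19}$$

To prove this, note that $M\le1/\tau$. Weyl's inequality for singular values gives

$$\|Z\|_1\le({\rm rank}\,Z')\,\|Z\|+\|Z-Z'\|_1\tag{20}$$

for any matrices $Z,Z'$. Let $Z=X$ or $D^2$, and let $z$ lie at distance $\Delta\ge\tau^2$ from its spectrum. The commutator

$$[P,(Z-z)^{-1}]=-(Z-z)^{-1}[P,Z](Z-z)^{-1}$$

has norm at most $2\min(\Delta^{-1},\Delta^{-2})$. It lies within norm $\tau^{10}\Delta^{-2}$ of a matrix of rank $\rho$. By (20),

$$\|[P,(Z-z)^{-1}]\|_1\le3\rho\min(\Delta^{-1},\Delta^{-2}).\tag{21}$$

The rest of the proof has four steps.

*(i) Cutting the time axis.* Let $\chi_k$ project onto the first $k$ coordinates. It equals $\frac12(1-{\rm sgn}(X-x))$, where $x$ lies halfway between two consecutive entries of $X$. Use

$${\rm sgn}\,y=\frac1\pi\int_{-\infty}^{\infty}\frac{ds}{y+is},\tag{22}$$

with symmetric limits of integration. Here $\Delta\ge\max(\tau/2,|s|)$, so integrating (21) gives

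$$\|[P,\chi_k]\|_1\le C\rho\Lambda.\tag{23}$$

*(ii) Removing the interval lengths.* Let $n_0\le C\Lambda$ be the least integer with $16^{-n_0}\le\tau^2$, and put

$$\varphi(x)=\prod_{l=0}^{n_0-1}\frac{x+16^{-l}/2}{x+16^{-l}}.$$

For $16^{-n-1}\le x\le16^{-n}$, the factors with $l\le n$ are $\frac12(1+O(16^{l-n}))$. The others are $1-O(16^{n-l})$, and all lie in $[\frac12,1]$. Thus $c\le\varphi(x)/x^{1/4}\le C$ on $[\tau^2,1]$. The positive matrix $G=D^{1/2}\varphi(D^2)^{-1}$ therefore satisfies $\|\ln G\|\le C$.

We have

$$\ln x=\int_0^\infty\Big(\frac1{1+s}-\frac1{x+s}\Big)ds,\qquad\ln\varphi(x)=-\sum_l\int_{16^{-l}/2}^{16^{-l}}\frac{ds}{x+s}.$$

Equation (21) now gives $\|[P,\ln G]\|_1\le C\rho\Lambda$. The exponential series then gives $\|[P,G^{-1}]\|_1\le C\rho\Lambda$.

Set $A_1=\varphi(D^2)^{-1}A\varphi(D^2)^{-1}=G\Omega G$. Apply the product rule to its $2n_0+1$ factors. It shows that $[P,A_1]$ has rank at most $(2n_0+1)\rho$, up to a remainder of norm at most

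$$(2n_0+1)4^{n_0}\tau^8\le C\Lambda\tau^7.$$

Since $[P,S]=(1-S)[P,\Omega](1-S)$ and $(1-S)\Omega=\Omega(1-S)=(1+S)/2$,

$$\begin{aligned}[P,S]={}&(1-S)[P,G^{-1}]G\,\frac{1+S}2+\frac{1+S}2\,G[P,G^{-1}](1-S)\\&+(1-S)G^{-1}[P,A_1]G^{-1}(1-S).\end{aligned}$$

The right side is a matrix of rank at most $C\rho\Lambda$ plus one of trace norm at most $C\rho\Lambda$. The left side has norm at most two. By (20),

$$\|[P,S]\|_1\le C\rho\Lambda.\tag{24}$$

*(iii) Removing the pulse matrices.* Close the shift by setting $\hat S=S+e_1e_M^\dagger\otimes\mathbb 1$ and $R_M=\mathbb 1$. This rank-two change preserves (24).

For a uniformly random unit vector $b\in\mathbb C^2$, the matrix $Z_b=\langle0|\hat S|b\rangle$ is a cyclic shift with weights $z_k=\langle0|R_k|b\rangle$. Each $|z_k|^2$ is uniform on $[0,1]$, so $\mathbb E|z_k|^{-1}=2$. Let $W$ be the cyclic shift with weights $z_k/|z_k|$. Then

$$\Xi=\begin{pmatrix}0&Z_b\\Z_b^\dagger&0\end{pmatrix}\quad\text{satisfies}\quad{\rm sgn}\,\Xi=\begin{pmatrix}0&W\\W^\dagger&0\end{pmatrix},$$

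and $|\Xi|$ is diagonal with entries $|z_k|$. For fixed unit vectors $u,v$,

$$\frac1\pi\int_{-\infty}^\infty\big\|(\Xi+is)^{-1}uv^\dagger(\Xi+is)^{-1}\big\|_1ds\le\frac{u^\dagger|\Xi|^{-1}u+v^\dagger|\Xi|^{-1}v}2.$$

The right side has expectation two.

The commutator $[P\oplus P,\Xi]$ is a combination of four matrices independent of $b$, with coefficients $b_0,b_1,\bar b_0,\bar b_1$. Each of the four has trace norm at most $\|[P,\hat S]\|_1$. Expanding them in singular vectors and using (22), we find

$$\mathbb E\|[P,W]\|_1\le4\|[P,\hat S]\|_1.$$

Hence a single choice of $b$ gives

$$\sum_{i=1}^3\|[P_i,W]\|_1\le C\rho\Lambda.\tag{25}$$

After changing the phases of the $e_k$, we may assume that $We_k=e_{k+1}$ for $k<M$.

*(iv) Reversing time.* Split the coordinates into consecutive blocks of length $\ell=\lceil\sqrt M\rceil$, the last possibly shorter. Let $\chi_B$ project onto block $B$. Deleting all entries of $P$ between different blocks changes it by $\sum_B\chi_B[\chi_B,P]$. By (23), this change has trace norm at most $C(M/\ell)\rho\Lambda$.

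Next replace each block by the Hermitian Toeplitz matrix with the same first row and column. Call the resulting block-diagonal matrix $\bar P$. For $k,l<M$, the matrix $Z=W^\dagger PW-P$ has entries $P_{k+1,l+1}-P_{kl}$. Summing these differences along diagonals shows that the change in block $B$ is

$$\sum_{n=1}^{\ell-1}s_B^n\,\chi_BZ\chi_B\,s_B^{\dagger n},$$

where $s_B$ is the truncated lower shift in that block. Since $\sum_B\|\chi_BZ\chi_B\|_1\le\|Z\|_1$, Eq. (25) gives

$$\|P-\bar P\|_1\le C(M/\ell+\ell)\rho\Lambda\le C\rho\sqrt M\,\Lambda.\tag{26}$$

Let $\Theta$ be the antiunitary involution that reverses each block and takes complex conjugates. It leaves every Hermitian Toeplitz block invariant, so $\|P_i-\Theta P_i\Theta\|_1\le2\|P_i-\bar P_i\|_1$. Replacing all three $P_i$ by $\Theta P_i\Theta$ conjugates their triple trace. Replacing them one at a time gives

$$|{\rm Im\,Tr}(P_1P_2P_3)|\le\sum_i\|P_i-\bar P_i\|_1.$$

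Together with (26), this proves (19).

*The pulse count.* Equations (15), (18) and (19) imply

$$m_j\le\kappa\,(m_{j+1}-m_j+1),\qquad\kappa=C\sqrt M\,\Lambda\ge1,\qquad j<j_*.\tag{27}$$

Once $j\ge2\kappa$, Eq. (17) gives $m_j\ge2\kappa$, and hence $m_{j+1}\ge(1+1/(2\kappa))\,m_j$. The dimensions never exceed $M/2$. It follows that

$$j_*\le2\kappa+1+4\kappa\ln M\le C\sqrt M\,\Lambda\ln M.\tag{28}$$

Since $N\le2j_*+2$, this proves (1).

The argument has a simple interpretation. Universal decoupling makes the spaces $V_j(\xi)$ reproduce the geometry of qubit states, including a geometric phase that changes sign under time reversal. If these spaces grow slowly with $j$, they look translation invariant over stretches of $\sqrt M$ intervals. On a line, this brings a time-reversal symmetry that excludes the phase. The spaces must therefore grow quickly, and they soon exhaust the $M$ available dimensions.

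*Arbitrarily short intervals.* To prove (2), we may assume that $N$ is large. By (17), $N\le M+2$, and some $j\in[j_*/2,j_*)$ has $\rho=m_{j+1}-m_j+1\le CM/N$. Choose $\tau_*\in[M^{-4},2M^{-4}]$ at distance at least $M^{-5}/4$ from every $\tau_k$. Let $Q$ project onto the intervals longer than $\tau_*$.

Newman's theorem [13] gives, for every $n\ge5$, a rational function of degree at most $n$ within $3e^{-\sqrt n}$ of $|y|$ on $[-1,1]$. Divide it by $y$ and apply it to $D^2-\tau_*^2$, whose eigenvalues have modulus at least $M^{-9}/4$. This approximates $Q$ within $M^{-51}$ by a rational function of $D^2$ of degree at most $C\ln^2M$. By (18) and the product rule, $[P_i,Q]$ has rank at most $C\rho\ln^2M$, up to a remainder of norm $M^{-50}$.

On the retained intervals, $QAQ$ again has the form (11), with the intervening pulses multiplied together. Moreover,

$$[QPQ,QAQ]=Q[P,A]Q-QP(1-Q)AQ+QA(1-Q)PQ.$$

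Thus (19) applies to the contractions $QP_iQ$, with $\tau$ replaced by $M^{-4}$ and $\rho$ by $C\rho\ln^2M$. Interchanging $Q$ and a $P_i$ inside a trace costs at most $C\rho\ln^2M$, by (20). A bounded number of interchanges turns ${\rm Tr}(QP_1QP_2QP_3)$ into ${\rm Tr}(QP_1P_2P_3P_1)$. Using (15), we get

$${\rm Tr}(QP_1)\le C\rho\sqrt M\,\ln^3M.\tag{29}$$

It remains to bound this trace from below. Consider trigonometric polynomials $g=\sum_{|n|\le\nu}g_ne^{2\pi int}$ with $\nu\le j/20$. The degree-$j$ Taylor polynomial $p$ of $g$ about $t=1/2$ satisfies

$$\sup_{[0,1]}|p-g|\le\sqrt j\,2^{-j}\|g\|_{L^2}.$$

By (10), the traceless matrix $\int_0^1|p|^2U^\dagger\sigma_zU\,dt$ is a scalar, so it vanishes. No interval can therefore carry more than half of $\int|p|^2$. A Dirichlet kernel centered in $I_k$ has all but a fraction $C/(\nu\tau_k)$ of its squared norm there. Taking $\nu=\lfloor j/20\rfloor$ shows that $\tau_k\le C/N$ for every $k$.

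Now take $\nu=\lfloor cN\rfloor$ with $c$ small. Then

$$\|g-\Pi g\|_{L^2}\le(\max_k\tau_k)\|g'\|_{L^2}\le\|g\|_{L^2}/10.$$

The discarded intervals have total length at most $2M^{-3}$, and $\sup|g|^2\le(2\nu+1)\|g\|_{L^2}^2$. Consequently the vectors $x=\Pi\,pE|0\rangle$ form a space of dimension $2\nu+1$ on which $\|Qx\|^2\ge\|x\|^2/2$.

By (12), both qubit components of $x$ lie in the preimage of $V_{j+1}(|0\rangle)$ under $Y$. This preimage contains $V_j(|0\rangle)$ and has dimension at most $m_{j+1}+1$. At most $2\rho$ linear conditions therefore place $x$ in $V_j(|0\rangle)\otimes\mathbb C^2$. Hence

$$4\,{\rm Tr}(QP_1)\ge2\nu+1-2\rho.$$

Comparison with (29) gives $N\le C(M/N)\sqrt M\ln^3M$, which is (2).

## III. APPROXIMATE AND RANDOMIZED DECOUPLING

A protocol may have a very small error without cancelling any order exactly. We now show that the same obstruction applies to it.

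Allow any probability distribution on sequences with at most $M$ intervals, where $M\ge3$. Assume that all intervals have length at least $\tau$, with $\tau\le1/M$. Assume also that all interior rotation angles $\vartheta_k\in(0,\pi]$ satisfy $\sin(\vartheta_k/2)\ge\theta$, with $0<\theta\le1$. For $\pi$-pulses about arbitrary axes, $\theta=1$. Given $0<h\le1$, define

$$\varepsilon=\sup_{\|H\|\le h}\ \frac{\mathbb E\,\|\mathcal U(H)^\circ\|_2^2}{2d_B},\tag{30}$$

where the bath dimension $d_B$ is finite but arbitrary. The quantity under the supremum is the entanglement infidelity of the averaged qubit channel when the bath is initially maximally mixed. Suppose that $\varepsilon\le\delta^4$, with $\delta=e^{-L}$ and $L\ge3$. We shall bound $L$ from above.

*Approximate order conditions.* The function $z\mapsto\langle n|\mathcal U(zhH_\alpha)^\circ|0\rangle$ is entire, with values in the Hilbert space of square-integrable random matrices. Its norm is at most $\sqrt{2(n+1)}\,\delta^2$ on $[-1,1]$ and at most $C$ for $|z|\le5$.

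Substitute $z=(s+s^{-1})/2$ and apply the three-circles theorem at $|s|=1,3,9$. The middle circle maps to an ellipse enclosing the unit disk, so the norm on that disk is at most $C(n+1)^{1/4}\delta$. Cauchy's estimate and (7) give

$$\mathbb E\|\Phi(\sigma_{\alpha_n},\dots,\sigma_{\alpha_1})^\circ\|\le C(n+1)^{1/4}(2/h)^n\delta.$$

Multiply by $(h/16)^n$ and sum over all $n$ and $\alpha$. The sum has expectation at most $C\delta$. By multilinearity, some single sequence in the protocol therefore satisfies

$$\|\Phi(O_n,\dots,O_1)^\circ\|\le C(32/h)^n\delta\qquad\text{for all }n\text{ and all }\|O_i\|\le1.\tag{31}$$

Fix this sequence. If it has at most two intervals, (31) gives $L\le\ln(C/h)$, which suffices. Otherwise we may let $M$ denote its number of intervals, because the final bound increases with $M$.

Repeat the reduction that led to (10), with interleaved matrices of norm at most one. For a monomial $Z$ of degree $n$ in $t,J$, it gives

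$$\|(E^\dagger ZE)^\circ\|\le\min\{2,\ n!\,(C/h)^{n+1}\delta\}\le(CL/h)^{n+1}\delta.$$

Here we used $n!\le L^n$ for $n\le L$, and $e^n\delta\ge1$ otherwise. A product $Z$ with $n$ factors $K$ or $K^\dagger$ expands into at most $3^n$ terms. Each contributes to $E^\dagger ZE$ a product of at most $n+1$ contractions of the kind just estimated. For such $Z$,

$$\|(E^\dagger ZE)^\circ\|\le B^{n+1}\delta,\qquad B=CL/h\ge1.\tag{32}$$

*Stability of the inverse.* For a uniformly random quantization axis, the sine of its angle with a fixed axis is below $s$ with probability at most $s^2$. By a union bound, we can choose the axis so that $|\langle0|R_k|1\rangle|\ge\theta/\sqrt M$ for every $k$.

Let $y=-D^{-1/2}YD^{-1/2}x$ and $v_k=\sum_{l<k}x_lU_l^\dagger|1\rangle$. Since $\langle0|1\rangle=0$,

$$y_k=\langle0|U_kv_k,\qquad y_{k-1}=\langle0|U_{k-1}v_k.$$

The determinant of these two equations has modulus $|\langle0|R_{k-1}|1\rangle|$. Thus $\|v_k\|\le(\sqrt M/\theta)(|y_k|+|y_{k-1}|)$. We also have $v_1=0$ and $|x_k|=\|v_{k+1}-v_k\|$ for $k<M$. Restoring the factors of $D$ gives

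$$\|Yx\|\ge\frac{\theta\tau}{4\sqrt M}\|(x_1,\dots,x_{M-1})\|,\qquad\|\hat Y^{-1}\|\le\frac{4\sqrt M}{\theta\tau}.\tag{33}$$

*Subspaces defined by singular values.* Put $\beta=1/(16B)$. Let $F_\xi$ now have columns $\beta^{|w|}wf_a(\xi)$, where $w$ runs over all finite words in the components of $K$. This is a Hilbert-Schmidt operator, since $\|K_{ab}\|\le2$. Define

$$\Gamma=\tfrac12\big(F_{|0\rangle}^\dagger F_{|0\rangle}+F_{|1\rangle}^\dagger F_{|1\rangle}\big).$$

For unit vectors $\xi,\zeta$, Eq. (32) bounds each entry of $F_\zeta^\dagger F_\xi-\langle\zeta|\xi\rangle\Gamma$ by $B\delta\,16^{-|w|-|w'|}$. Summing their squares gives

$$\|F_\zeta^\dagger F_\xi-\langle\zeta|\xi\rangle\Gamma\|\le3B\delta.\tag{34}$$

Set $\eta=(\beta\theta\tau)^{C_1}$, where $C_1$ is a sufficiently large absolute constant. Redefine $j_*$ as the largest integer with $\eta^{2j_*}\ge300B\delta$. We show that (28) still holds. There is nothing to prove if $j_*\le0$.

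For $0\le j\le j_*$, let $\Gamma_j$ project onto the eigenvalues of $\Gamma$ that are at least $\eta^{2j}$. Put

$$m_j={\rm rank}\,\Gamma_j,\qquad V_j(\xi)={\rm ran}\,F_\xi\Gamma_j.$$

On the range of $\Gamma_j$, the maps $\Psi_\xi=F_\xi\Gamma^{-1/2}$ satisfy $\|\Psi_\zeta^\dagger\Psi_\xi-\langle\zeta|\xi\rangle\|\le1/100$. Hence $\dim V_j(\xi)=m_j$. The spaces for $|0\rangle$ and $|1\rangle$ are independent, so $m_j\le M/2$.

The projection onto $V_j(\xi)$ is $\Psi_\xi(\Psi_\xi^\dagger\Psi_\xi)^{-1}\Psi_\xi^\dagger$. The triple trace is therefore the trace of a product of six $m_j\times m_j$ matrices, each within $1/99$ of its scalar value in Sec. II. Since $(100/99)^6-1<1/12$,

$${\rm Im\,Tr}(P_1P_2P_3)\ge m_j/6.\tag{35}$$

To recover (17), take $j\ge1$, $n=\min(j,M-1)$ and the vectors (16) for $\xi=|0\rangle$. Lagrange interpolation bounds the sum of the moduli of the coefficients of $q_k$ by $n(2/\tau)^n$. Thus $y_k=F_{|0\rangle}u_k$ with $\|u_k\|\le n(4/(\beta\tau))^n$. For $u=\sum_k\gamma_ku_k$, Eq. (33) gives

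$$\|F_{|0\rangle}u\|\ge\frac{\theta\tau}{6\sqrt M}\|\gamma\|,\qquad\|u\|\le n^{3/2}\Big(\frac4{\beta\tau}\Big)^n\|\gamma\|.$$

For large $C_1$, it follows that $\|F_{|0\rangle}u\|\ge2\eta^j\|u\|$ on an $n$-dimensional space. Since $\Gamma\ge\frac12F_{|0\rangle}^\dagger F_{|0\rangle}$, the min-max principle gives $m_j\ge n$. Equation (17) follows as before.

Finally, let $j<j_*$ and $\rho=m_{j+1}-m_j+1$. Prefixing the letter $K_{ab}$ to every word defines an isometry $\Sigma_{ab}$ with $K_{ab}F_\xi=\beta^{-1}F_\xi\Sigma_{ab}$. By (34), $\|F_\xi(1-\Gamma_{j+1})\|\le\sqrt2\,\eta^{j+1}$. Hence $K_{ab}\Psi_\xi$ is within $\sqrt2\,\eta/\beta$ of a map into $V_{j+1}(\xi)$. For each $P_i$, we can therefore change $K_{ab}$ by at most $2\eta/\beta$ in norm so that its defect is less than $\rho$.

Insert these perturbed matrices into (13) and into $A=X-K$, keeping the rank-one terms fixed. The results have defect at most $C\rho$. By (33), they differ from $X$, $D^2$ and $A$ by at most $(\eta/\beta)(\theta\tau)^{-C}$. For large $C_1$, Eq. (18) thus holds up to remainders of norm at most $\tau^{10}$.

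Equations (19) and (35) now give (27), and hence (28).

*The optimal error.* The definition of $j_*$ implies

$$L\le\ln(300B)+2(j_*+1)\ln(1/\eta)\le\kappa'\ln\frac L{h\theta\tau},\qquad\kappa'=C\sqrt M\,\Lambda\ln M.$$

We remove $L$ from the right side using $\kappa'\ln L\le L/2+\kappa'\ln(2\kappa')$ and $\ln(2\kappa')\le C\Lambda$. Restoring units, every protocol in the class considered has worst-case infidelity

$$\varepsilon\ge\exp\left[-C\sqrt M\,\ln M\,\ln\frac T{\tau_{\min}}\,\ln\frac T{h\,\theta\,\tau_{\min}}\right]\tag{36}$$

over Hamiltonians with $\|H\|T\le h$. Here $\tau_{\min}=\tau T$.

For the converse we use the known properties of QDD. It is universal of order $N$ for bounded baths, consists of $\pi$-pulses, and has $(N+1)^2$ intervals [5,6]. Its shortest interval is

$$T\sin^4\frac{\pi}{2N+2}\ge\frac T{(N+1)^4}.$$

Bounding the remaining Dyson series gives $\varepsilon\le4/[(N+1)!]^2$. Take $N+1=\lfloor\sqrt M\rfloor$. For fixed $h$ and fixed $p\ge2$, this sequence belongs to the class with $\tau=\theta=M^{-p}$. Together with (36), it proves (3) for that class and all large $M$, with $C'$ depending only on $p$ and $h$.

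## IV. CONCLUSIONS

The limit of perfect decoupling identified in Ref. [1] is approached at different rates for dephasing and for general noise. Against bounded dephasing baths, Uhrig's sequence makes the error exponentially small in the number of pulses. Against arbitrary bounded baths, the best rate with inverse-polynomial intervals and angles is $\exp(-M^{1/2+o(1)})$. Non-Pauli rotations, optimized timings and randomization cannot improve the exponent attained by QDD.

A factor $\ln^2M$ remains between the two sides of (3). When the timing resolution is completely unrestricted, we have proved only $M\ge N^{4/3-o(1)}$, and we do not know whether $M\ge cN^2$ holds for arbitrary pulses. Our bounds concern the worst bath and instantaneous pulses on the qubit alone. They leave open what can be gained from continuous driving, or from prior knowledge such as the harmonic structure of the bath in Ref. [1].
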